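# Sign, holonomy and local triviality of fields of quantum Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Half-form quantization of a compact, simply connected, normal homogeneous space $M$ by its adapted Kähler structures yields a field $H^{corr}$ of Hilbert spaces over the upper half plane. We prove that this field is always a genuine Hilbert bundle with bounded curvature operators. For symmetric spaces of rank 1 we determine the sign of the curvature, the asymptotics of its eigenvalues, and the closure of the holonomy group. For symmetric spaces of any rank we show that if the curvature is scalar at even one point, then $M$ is a group manifold.

## 1. Introduction

Let $M$ be a compact, simply connected, normal Riemannian homogeneous space of dimension $m$. Its phase space $N$, the manifold of parametrized geodesics, carries the adapted Kähler structures $J(s)$ of [L-Sz1], where $s$ ranges over the upper half plane $S$. Each of them gives a quantum Hilbert space $H^{corr}_s$. It consists of the holomorphic $L^2$ sections of the prequantum line bundle, twisted by a square root of the canonical bundle. In the spirit of [ADW] and [Hi], one would like to compare these spaces by parallel transport.

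Lempert and Szőke proved that the $H^{corr}_s$ form an analytic field of Hilbert spaces [L-Sz2, Theorem 11.1.1]. In particular there is a $C^\infty(S)$-module $\Gamma^\infty$ of sections, dense in each fiber and with smooth inner products, together with operators $\nabla_\xi:\Gamma^\infty\to\Gamma^\infty$ that obey the rules of a Hermitian connection. This suffices to define the curvature
$$R(s)=[\nabla_{\partial/\partial s},\nabla_{\partial/\partial\bar s}]$$
as a densely defined operator on $H^{corr}_s$. The field is projectively flat if $R(s)$ is a scalar for every $s$. Only in that case does the general theory provide local triviality and parallel transport.

For a group manifold, that is, a compact Lie group with a biinvariant metric, the field is flat [L-Sz2, Theorem 11.3.1]. The main theorem of [L-Sz3] says that among the symmetric spaces of rank 1 it is projectively flat only for $S^3$. Szőke [Sz] then showed that among the irreducible symmetric spaces it is projectively flat only for group manifolds. Both proofs compare the limits $\operatorname{Im}s\to0$ and $\operatorname{Im}s\to\infty$, and so they do not describe the curvature at a given $s$. Both papers also leave open whether $H^{corr}$ is a Hilbert bundle in the remaining cases.

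Our first result answers this question. Let $\Delta\ge0$ be the Laplacian of $M$, and write $\tau=\operatorname{Im}s$ throughout.

**Theorem 1.1.** *For every compact, simply connected, normal homogeneous space $M$, the field $H^{corr}\to S$ is a Hilbert bundle. More precisely, $e^{is\Delta/2}$ followed by holomorphic extension is a bounded invertible operator $T_s:L^2(M)\to H^{corr}_s$. Under these maps the inner products become a real analytic Hermitian metric on the holomorphic bundle $S\times L^2(M)$, the elements of $\Gamma^\infty$ become smooth sections, and $\nabla$ becomes the Chern connection.*

Consequently $R(s)$ is bounded, and every piecewise smooth curve in $S$ has a unitary parallel transport. The next result sharpens the theorem of [L-Sz3].

**Theorem 1.2.** *Let $M\ne S^3$ be a compact, simply connected symmetric space of rank 1. Let $\lambda_0<\lambda_1<\dots$ be the eigenvalues of $\Delta$. On the $n$-th eigenspace $R(s)$ is multiplication by a real number $r_n(\tau)$, and the following hold.*

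*(a) If $M=S^2$, then $r_n(\tau)>0$ for all $n$ and $\tau$. If $M\neq S^2,\mathbb{CP}^2$, then $r_n(\tau)<0$ for all $n$ and $\tau$. If $M=\mathbb{CP}^2$, then each $r_n$ has exactly one zero, where it changes from positive to negative.*

*(b) For each $\tau$,*
$$r_n(\tau)\sim-\frac{(m-1)(m-3)}{32\,\tau^3\lambda_n},\qquad n\to\infty .$$

*(c) The norm closure of the holonomy group at $s$ is the group of all unitary operators on $H^{corr}_s$ that act by a scalar on each eigenspace and differ from the identity by a compact operator.*

Thus quantization is as far from unique as the symmetry of $M$ and the compactness of $R(s)$ allow. The proof of (c) also shows that arbitrary phases on finitely many eigenspaces are realized exactly by some loop.

In higher rank we strengthen the theorem of [Sz]: a single value of $s$ suffices, even modulo compact operators.

**Theorem 1.3.** *Let $M$ be a compact, simply connected symmetric space, and fix any $s\in S$.*

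*(a) $R(s)$ is a scalar if and only if $M$ is a group manifold.*

*(b) $R(s)$ is the sum of a scalar and a compact operator if and only if $M$ is a group manifold or has rank 1.*

Theorem 1.1 is proved in Sect. 3, Theorem 1.2 in Sects. 4–5, and Theorem 1.3 in Sect. 6. We do not prove Theorem 1.3 for nonsymmetric normal homogeneous spaces, nor Theorem 1.1 for other manifolds on whose phase space the $J(s)$ exist.

## 2. Curvature calculations

Write $M=U/K$, where $U$ is a compact connected Lie group of dimension $d$ whose biinvariant metric induces that of $M$. Let $\mathfrak u=\mathfrak k\oplus\mathfrak p$ be the orthogonal decomposition. The letters $c,C$ denote positive constants that may change from line to line.

For $\xi\in\mathfrak u$ the operator $a_\xi=i\operatorname{ad}\xi$ is Hermitian on $\mathfrak u_{\mathbb C}$. For $\zeta\in\mathfrak p$ let $q_\zeta\ge1$ be the compression of $a_\zeta\operatorname{cth}a_\zeta$ to $\mathfrak k$. Put
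$$j(\xi)=\det\frac{\operatorname{sh}a_\xi}{a_\xi},\qquad \eta(\zeta)=j(\zeta)\det q_\zeta,\tag{2-1}$$
and let $j_K$ be the analogue of $j$ for $\mathfrak k$.

The space $Z=U\backslash U_{\mathbb C}$ is a symmetric space of nonpositive curvature, on which $U_{\mathbb C}$ acts from the right by isometries. Its exponential map is $\xi\mapsto[\xi]=Ue^{i\xi}$, with Jacobian $j$.

**Proposition 2.1.** *The map $\mathfrak p\times\mathfrak k\ni(\zeta,y)\mapsto[\zeta]e^{iy}\in Z$ is a diffeomorphism with Jacobian $\eta(\zeta)j_K(y)$.*

*Proof.* The submanifold $Z_K=\{[y]:y\in\mathfrak k\}$ is complete and totally geodesic, and $e^{iy}$ acts as a transvection along it. So our map is the normal exponential map of $Z_K$, hence a diffeomorphism. At $y=0$ the Jacobi equation shows that, in a parallel frame, its differential is $\operatorname{sh}a_\zeta/a_\zeta$ on $\mathfrak p$ and $\operatorname{ch}a_\zeta$ on $\mathfrak k$. The determinant of this operator is $\eta(\zeta)$. At other $y$ the exponential map of $Z_K$ contributes the factor $j_K(y)$. ∎

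We now recall the description of the field from [L-Sz2, Sects. 9–11]. The manifold $(N,J(i))$ is $X=U_{\mathbb C}/K_{\mathbb C}$, whose points are $ue^{i\zeta}K_{\mathbb C}$ with $u\in U$, $\zeta\in\mathfrak p$. In these terms Liouville measure is $du\,d\zeta$. By Proposition 2.1 the $U_{\mathbb C}$-invariant measure is $\eta(\zeta)\,du\,d\zeta$, so a square root of the invariant holomorphic volume form has squared norm $c\sqrt\eta$. With this square root as a frame, $H^{corr}_s$ becomes the space of $F\in\mathcal O(X)$ for which
$$\|F\|_s^2=\tau^{-m/2}\int_{\mathfrak p}\int_U|F(ue^{i\zeta})|^2e^{-|\zeta|^2/\tau}\sqrt{\eta(\zeta)}\,du\,d\zeta<\infty.\tag{2-2}$$

The $U$-isotypical subspaces $V_\chi\subset\mathcal O(X)$ are finite dimensional and mutually orthogonal, and they span a dense subspace of every $H^{corr}_s$. Restriction identifies them with the isotypical subspaces of $L^2(M)\subset L^2(U)$. The Laplacian acts on $V_\chi$ by a scalar $\lambda_\chi$.

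Let $\varrho$ be the right regular representation, extended holomorphically to $U_{\mathbb C}$ on the isotypical subspaces of $L^2(U)$. On $V_\chi$ the inner product (2-2) is $\langle P_\chi(\tau)F,G\rangle$, where $\langle\,,\rangle$ is the inner product of $L^2(U)$ and
$$\langle P_\chi(\tau)F,G\rangle=\tau^{-m/2}\int_{\mathfrak p}\langle\varrho(e^{2i\zeta})F,G\rangle e^{-|\zeta|^2/\tau}\sqrt{\eta(\zeta)}\,d\zeta .\tag{2-3}$$
The constant sections $F\in V_\chi$ belong to $\Gamma^\infty$, and
$$\nabla_{\partial/\partial\bar s}F=0,\qquad\nabla_{\partial/\partial s}F=P_\chi^{-1}\frac{\partial P_\chi}{\partial s}F,\qquad R(s)|_{V_\chi}=-\tfrac14\,(P_\chi^{-1}P_\chi')'.\tag{2-4}$$
Here primes denote derivatives in $\tau$.

Suppose next that $M$ is symmetric, with $U$ simply connected. Let $\mathfrak a\subset\mathfrak p$ be maximal abelian, of dimension $l$, and identify it with its dual. Let $\Sigma^+$ be the positive restricted roots, $m_\alpha$ their multiplicities, $\alpha_1,\dots,\alpha_l$ the simple roots, and $\mathfrak a_+$ the Weyl chamber. Let $\beta_j=2\alpha_j$ if this is a root, and $\beta_j=\alpha_j$ otherwise. Define $\varpi_i$ by $\langle\varpi_i,\beta_j\rangle=\delta_{ij}|\beta_j|^2$.

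The $V_\chi$ are now irreducible. They are indexed by the highest weights $\nu=\sum n_j\varpi_j$, with integers $n_j\ge0$, of the spherical representations $\pi_\nu$ [He2, Ch. V, Theorem 4.1]. If $v$ is a $K$-fixed unit vector, the spherical function is
$$\varphi_\nu(x)=\langle\pi_\nu(e^{ix})v,v\rangle=\sum_{\nu'}c_{\nu\nu'}e^{\nu'(x)},\qquad c_{\nu\nu'}\ge0,\quad\sum_{\nu'}c_{\nu\nu'}=1,\tag{2-5}$$
for $x\in\mathfrak a$. Each $\nu-\nu'$ is a sum of simple roots. The coefficient $c_{\nu\nu}$ is the value of Harish-Chandra's $\mathbf c$-function at the highest weight shifted by the half sum of positive roots; see [Sz, Sect. 3]. The Gindikin–Karpelevich formula [He2, Ch. IV, Theorem 6.14] and Stirling's formula therefore give
$$c_{\nu\nu}\ge c\,(1+|\nu|)^{-m/2}.\tag{2-6}$$

The operator (2-3) is a scalar $p_\nu$. Polar coordinates with $x=2\zeta$ give, as in [Sz, Sect. 2.2],
$$p_\nu(\tau)=c\,\tau^{-m/2}\int_{\mathfrak a_+}e^{-|x|^2/4\tau}\varphi_\nu(x)\prod_{\alpha\in\Sigma^+}\big(\alpha(x)\operatorname{sh}\alpha(x)\big)^{m_\alpha/2}dx.\tag{2-7}$$
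By (2-4), $R(s)$ acts on $V_\nu$ as $r_\nu=-\frac14(\log p_\nu)''$.

## 3. Uniform estimates and the proof of Theorem 1.1

In this section $M$ is normal homogeneous. We estimate $P_\chi$ uniformly in $\chi$, first off the real axis and then on it.

**Proposition 3.1.** *$P_\chi$ extends holomorphically to $\operatorname{Re}w>0$, and*
$$\|P_\chi(w)\|\le\Big(\frac{|w|}{\operatorname{Re}w}\Big)^{d/2}\|P_\chi(\operatorname{Re}w)\|.$$

*Proof.* For $w>0$ a dilation in (2-3) gives
$$\langle P_\chi(w)F,G\rangle=w^{m/2}\int_{\mathfrak p}\langle\varrho(e^{2iw\zeta})F,G\rangle e^{-w|\zeta|^2}\sqrt{\eta(w\zeta)}\,d\zeta.\tag{3-1}$$
Now let $w=\tau+i\sigma$ with $\tau>0$. For real $a$ we have
$$|\operatorname{sh}wa|^2=\operatorname{sh}^2\tau a+\sin^2\sigma a,\qquad|\operatorname{ch}wa|^2=\operatorname{sh}^2\tau a+\cos^2\sigma a.$$
Hence
$$0<\Big|\frac{\operatorname{sh}wa}{wa}\Big|\le\frac{\operatorname{sh}\tau a}{\tau a},\qquad|wa\operatorname{cth}wa|\le\frac{|w|}\tau\,\tau a\operatorname{cth}\tau a .$$
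Moreover $\operatorname{Re}(a\operatorname{cth}wa)>0$. So $q_{w\zeta}/w$ has positive definite Hermitian part, $\eta(w\zeta)\ne0$, and $\sqrt{\eta(w\zeta)}$ is holomorphic in $w$.

By the second inequality and Cauchy–Schwarz, $q_{\tau\zeta}^{-1/2}q_{w\zeta}\,q_{\tau\zeta}^{-1/2}$ has norm at most $|w|/\tau$. Thus
$$|\eta(w\zeta)|\le(|w|/\tau)^{d-m}\eta(\tau\zeta).$$
Finally $e^{2iw\zeta}=e^{i\tau\zeta}e^{-2\sigma\zeta}e^{i\tau\zeta}$, and the middle factor acts unitarily. Therefore
$$|\langle\varrho(e^{2iw\zeta})F,G\rangle|\le\|\varrho(e^{i\tau\zeta})F\|\,\|\varrho(e^{i\tau\zeta})G\|.$$
It follows that (3-1) is holomorphic in $w$, and Cauchy–Schwarz for the integral gives the estimate. ∎

The next lemma is a variant of the self-concordance of the squared distance, proved by Hirai, Nieuwboer and Walter [HNW]. We give a direct proof of the form we need.

**Lemma 3.2.** *For $\zeta\in\mathfrak p$ and $y\in\mathfrak k$ define $\xi\in\mathfrak u$ by $[\xi]=[\zeta]e^{iy}$, and put $Q=\langle q_\zeta y,y\rangle$. With constants depending only on $U$ and its metric,*

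*(i) $|\xi|^2-|\zeta|^2\ge|y|^2/2+c(\sqrt Q-1)$;*

*(ii) $|\xi|^2-|\zeta|^2\le C$ if $Q\le1$;*

*(iii) $|\log j(\xi)-\log j(\zeta)|\le C|y|$.*

*Proof.* Let $[\xi_t]=[\zeta]e^{ity}$ and $\gamma(t)=|\xi_t|^2=\operatorname{dist}([-ty],[\zeta])^2$. The standard formulas for the gradient and Hessian of the squared distance give
$$\gamma'(0)=0,\qquad\gamma''(0)=2Q,\qquad\gamma''\ge2|y|^2.$$
We claim that
$$|\gamma'''|\le C|y|\,\gamma''.\tag{3-2}$$

The center of $\mathfrak u$ contributes a convex quadratic polynomial to $\gamma$. Each simple ideal contributes a positive multiple of $\operatorname{tr}\log^2B_t$, where $B_t$ is the restriction to the complexified ideal of
$$e^{2a_{\xi_t}}=e^{ta_y}e^{2a_\zeta}e^{ta_y}.\tag{3-3}$$
So it suffices to prove (3-2) for $\operatorname{tr}\log^2B_t$. For $b>0$,
$$\log^2b=\int_0^\infty\log\frac{(1+\sigma b)(1+\sigma/b)}{(1+\sigma)^2}\,\frac{d\sigma}\sigma,$$
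as one checks by differentiating in $b$. The spectrum of $B_t$ is invariant under inversion, whence
$$\operatorname{tr}\log^2B_t=2\int_0^\infty\log\det\frac{1+\sigma B_t}{1+\sigma}\,\frac{d\sigma}\sigma .$$
The logarithm and its $t$-derivatives are $O(\min(\sigma,1/\sigma))$, so we may differentiate under the integral.

Expand $\det(1+\sigma B_t)=\det(1+\sigma e^{2ta_y}e^{2a_\zeta})$ in principal minors, in an orthonormal eigenbasis of $a_y$. The result has the form $\sum b_Ie^{tc_I}$ with $b_I>0$ and $|c_I|\le C|y|$. The second and third derivatives of its logarithm are the variance and the third central moment of a probability measure on $[-C|y|,C|y|]$. The third moment is at most $2C|y|$ times the variance in absolute value. Integrating over $\sigma$ proves (3-2).

By (3-2), $2Qe^{-C|y|t}\le\gamma''(t)\le2Qe^{C|y|t}$ for $t\ge0$. Insert this in
$$|\xi|^2-|\zeta|^2=\int_0^1(1-t)\gamma''(t)\,dt.$$
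Since $|y|\le\sqrt Q$, we obtain (ii), and also the lower bound $cQ/(1+\sqrt Q)\ge c(\sqrt Q-1)$. Averaging this with the lower bound $|y|^2$ gives (i).

By (3-3) and the min-max principle, the ordered eigenvalues of $a_\xi$ and $a_\zeta$ differ by at most $\|a_y\|$. As $\log(\operatorname{sh}a/a)$ is Lipschitz, (iii) follows. ∎

We compare (2-2) with the heat kernel of $Z$ averaged over $K_{\mathbb C}$. This averaged kernel is the weight in the Segal–Bargmann transforms of Hall [Ha1] and Stenzel [St].

**Proposition 3.3.** *For each compact $I\subset(0,\infty)$ there is a $C$ such that for all $\chi$ and all $\tau\in I$*
$$C^{-1}\le e^{-\tau\lambda_\chi}P_\chi(\tau)\le C.$$

*Proof.* Let $F\in V_\chi$. The function $\phi(Ug)=\|\varrho(g)F\|^2$ on $Z$ is $K_{\mathbb C}$-invariant.

By Kirillov's character formula, $\sqrt{j(\xi)}$ times the normalized character at $e^{2i\xi}$ is the mean of $e^{2\langle f,\xi\rangle}$ over $f$ in an adjoint orbit. On this orbit $|f|^2=\lambda_\chi+c_U$, where $c_U$ does not depend on $\chi$. With Schur's lemma this yields the identity that underlies the group case [Ha2]:
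$$\int_{\mathfrak u}\phi([\xi])\,e^{-|\xi|^2/\tau}\sqrt{j(\xi)}\,d\xi=(\pi\tau)^{d/2}e^{\tau(\lambda_\chi+c_U)}\|F\|^2.\tag{3-4}$$
By Proposition 2.1 the left side equals $\int_{\mathfrak p}\phi([\zeta])\eta(\zeta)\mathcal J(\zeta)\,d\zeta$, where
$$\mathcal J(\zeta)=\int_{\mathfrak k}e^{-|\xi|^2/\tau}j(\xi)^{-1/2}j_K(y)\,dy,\qquad[\xi]=[\zeta]e^{iy}.$$

Divide the integrand of $\mathcal J$ by $e^{-|\zeta|^2/\tau}j(\zeta)^{-1/2}$. By Lemma 3.2 and $1\le j_K(y)\le e^{C|y|}$, the quotient is at most $Ce^{-c\sqrt Q}$ everywhere, and at least $c$ where $Q\le1$. Its integral over $\mathfrak k$ is therefore comparable to $(\det q_\zeta)^{-1/2}$.

Thus $\mathcal J(\zeta)$ is comparable to $e^{-|\zeta|^2/\tau}\eta(\zeta)^{-1/2}$, uniformly in $\zeta\in\mathfrak p$ and $\tau\in I$. Hence (3-4) is comparable to $\langle P_\chi(\tau)F,F\rangle$. ∎

**Proof of Theorem 1.1.** By Propositions 3.1 and 3.3,
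$$A(w)=\bigoplus_\chi e^{-w\lambda_\chi}P_\chi(w),\qquad\operatorname{Re}w>0,$$
is a locally bounded family of operators on $L^2(M)$. Its blocks are holomorphic, so it is holomorphic in operator norm. For $\tau>0$ the operator $A(\tau)$ is positive and invertible.

On $V_\chi$ we have $T_sF=e^{is\lambda_\chi/2}F$, and so $\|T_sF\|_s^2=\langle A(\tau)F,F\rangle$. Since the $V_\chi$ span dense subspaces, $T_s$ is an isomorphism of $L^2(M)$ onto $H^{corr}_s$. The resulting metric on $S\times L^2(M)$ is $\langle A\,\cdot,\cdot\rangle$, with Chern connection $D=d+A^{-1}\partial A$. By (2-4), $\nabla$ corresponds to $D$ on smooth sections with values in one $V_\chi$.

It remains to treat an arbitrary $\varphi\in\Gamma^\infty$. Put $f=T^{-1}\varphi$ and $f_\xi=T^{-1}\nabla_\xi\varphi$. The function $A^{1/2}f$ has continuous norm. Its inner product with any $F\in V_\chi$ is also continuous, being the inner product of $\varphi$ with $TA^{-1/2}F\in\Gamma^\infty$. Hence $f$ is norm continuous, and for the same reason so is $f_\xi$.

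As $\nabla$ is Hermitian, for constant $F\in V_\chi$ we have
$$\xi\langle Af,F\rangle=\langle Af_\xi,F\rangle+\langle Af,D_{\bar\xi}F\rangle .$$
The connection form of $D$ is norm continuous, so $Af$ has norm continuous weak derivatives. Therefore $f$ is $C^1$, and the formula says that $D_\xi f=f_\xi$. By induction $f$ is smooth. ∎

## 4. Asymptotics at infinity

In this section and the next, $M$ is symmetric of rank 1. Theorem 1.2 is invariant under scaling the metric. So we may assume that $\mathfrak a=\mathbb R$, with roots $t$ and $2t$ of multiplicities $m_1$ and $m_2$. For spheres, complex projective spaces, quaternionic projective spaces and the Cayley plane, $(m_1,m_2)$ is respectively
$$(0,m-1),\quad(m-2,1),\quad(m-4,3),\quad(8,7).$$
The highest weights are $2nt$, and we index $\varphi,p,r$ by $n$. Put
$$\mu=\frac{m-1}2,\qquad\rho=\frac{m_1}2+m_2,\qquad\Lambda_n=2n+\rho\ge1,$$
$$\delta(t)=\operatorname{sh}^{m_1}t\,\operatorname{sh}^{m_2}2t,\qquad\psi_n=\varphi_n\sqrt\delta .$$
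Then $\lambda_n=\Lambda_n^2-\rho^2$, and (2-7) reads
$$p_n(\tau)=c\,\tau^{-m/2}\int_0^\infty e^{-t^2/4\tau}\psi_n(t)\,t^\mu\,dt.\tag{4-1}$$

The leading term of (4-1) for fixed $n$ and $\tau\to\infty$ was found in [L-Sz3, Sect. 4]. Large-$\tau$ limits in higher rank appear in [Sz] and [BFHMN]. We need the complete expansion, uniformly in $n$.

**Proposition 4.1.** *There are real numbers $\ell_k$ such that for each integer $J\ge1$ and each $\tau_0>0$*
$$\tau^2r_n(\tau)=\sum_{k=1}^J\frac{\ell_k}{(\tau\Lambda_n^2)^k}+O\big((\tau\Lambda_n^2)^{-J-1}\big),$$
*uniformly for $n\ge0$ and $\tau\ge\tau_0$. Here $\ell_1=-(m-1)(m-3)/32$. If $m\ne3$, then infinitely many $\ell_k$ are nonzero.*

*Proof.* Write $\Lambda=\Lambda_n$. We may assume $J\ge\mu$. We may also assume that $\tau\Lambda^2$ is large, since the other pairs $(n,\tau)$ form a compact set.

For $\operatorname{Re}t>0$ we have
$$\sqrt{\delta(t)}=2^{-\mu}e^{\rho t}(1-e^{-2t})^{m_1/2}(1-e^{-4t})^{m_2/2}.$$
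So (2-5) and (2-6) give, with constants $C_n>0$,
$$\psi_n(t)=C_ne^{\Lambda t}\big(1+O(\Lambda^{m/2}e^{-\operatorname{Re}t})\big).$$
Substitute $t=\tau y$ in (4-1), and continue analytically to the disc $|w-\tau|\le\tau/2$. We obtain
$$p_n(w)=c\,C_ne^{w\Lambda^2}\sqrt w\int_0^\infty e^{-w(y-2\Lambda)^2/4}y^\mu\big(1+O(\Lambda^{m/2}e^{-\tau y/2})\big)\,dy .$$
Split the integral at $y=\Lambda$. This shows that the error term contributes $O(\Lambda^{\mu+m/2}e^{-\tau\Lambda/16})$ to $\sqrt w\int_0^\infty$. That is $O(\Lambda^\mu(\tau\Lambda^2)^{-J-1})$.

In the main term, replace $\max(y,0)^\mu$ by its Taylor polynomial of degree $2J+1$ at $2\Lambda$. The remainder is $O(\Lambda^\mu|y/\Lambda-2|^{2J+2})$ on all of $\mathbb R$. Computing the Gaussian moments gives
$$p_n(w)=C_n'e^{w\Lambda^2}\Big(\Phi_J\big(1/(w\Lambda^2)\big)+O\big((\tau\Lambda^2)^{-J-1}\big)\Big),$$
where $\Phi_J$ is the truncation at degree $J$ of the formal series
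$$\Phi(z)=\sum_{k\ge0}\binom\mu{2k}(2k-1)!!\,\Big(\frac z2\Big)^k=1+\frac{\mu(\mu-1)}4z+\dots.$$
Write $\log\Phi=\sum\gamma_kz^k$. Take logarithms and apply Cauchy's estimates on the disc. The expansion follows, with $\ell_k=-k(k+1)\gamma_k/4$.

Let $m\ne3$, so that $\gamma_1\neq0$. If $\log\Phi$ were a polynomial, $\Phi$ would be a transcendental entire function. But $\Phi$ is a polynomial when $\mu$ is an integer, and it has radius of convergence zero otherwise. ∎

## 5. The sign of the curvature and the proof of Theorem 1.2

Let $\mathsf E_\tau$ and $\operatorname{Cov}_\tau$ denote mean and covariance for the probability measure on $(0,\infty)$ proportional to the integrand of (4-1). Put
$$W(t)=\mu(\mu-1)\Big(\frac1{\operatorname{sh}^2t}-\frac1{t^2}\Big)-\frac{m_2(m_2-2)}{4\operatorname{ch}^2t}.$$

**Proposition 5.1.** *For all $n$ and $\tau$,*
$$r_n(\tau)=-\frac14\frac d{d\tau}\mathsf E_\tau W=-\frac{\operatorname{Cov}_\tau(W,t^2)}{16\tau^2}.$$

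*Proof.* The spherical function satisfies $\varphi_n''+(\delta'/\delta)\varphi_n'=\lambda_n\varphi_n$. In terms of $\psi_n$ this becomes
$$\psi_n''=\Big(\Lambda_n^2+\frac{\mu(\mu-1)}{\operatorname{sh}^2t}-\frac{m_2(m_2-2)}{4\operatorname{ch}^2t}\Big)\psi_n .$$
Hence the smooth even function $u=\psi_n/t^\mu$ satisfies
$$u''+\frac{m-1}tu'=(\Lambda_n^2+W)u.$$
By (4-1), $p_n(\tau)$ is a constant times the integral of $u(|x|)$ against the heat kernel of $\mathbb R^m$. The function $u$ and its derivatives grow at most exponentially, so the heat equation and integration by parts give
$$(\log p_n)'=\Lambda_n^2+\mathsf E_\tau W.$$
Differentiate once more. ∎

A computation gives
$$W'(t)=\frac{\operatorname{sh}t}{4\operatorname{ch}^3t}\Big((m-1)(m-3)f(t)+2m_2(m_2-2)\Big),\tag{5-1}$$
where
$$f(t)=2\operatorname{cth}^4t\,\Big(\frac{\operatorname{sh}^3t}{t^3\operatorname{ch}t}-1\Big).$$

**Lemma 5.2.** *On $(0,\infty)$ the function $f$ increases strictly from $2/15$ to $\infty$.*

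*Proof.* Let $z=\operatorname{th}^2t$, and put
$$g(z)=\frac t{\operatorname{th}t}=\sum_{k\ge0}\frac{z^k}{2k+1},\qquad G=\frac1{(1-z)g^3}.$$
Then $f=2(G-1)/z^2$.

The coefficients of $g$ form a log-convex sequence. By Kaluza's theorem [Ka], all coefficients of $1/g$ other than the constant term are therefore $\le0$. So the coefficients $e_k$ of $1/((1-z)g)$ are nonincreasing. One computes $e_1=2/3$ and $e_2=26/45$. From $g+2zg'=1/(1-z)$ we get
$$\frac{zG'}G=\sum_{k\ge1}\Big(1-\frac32e_k\Big)z^k=\frac2{15}z^2+\dots,$$
a series with nonnegative coefficients. Thus $G=1+z^2/15+\dots$ has nonnegative coefficients too. Since clearly $f(t)\to\infty$ as $t\to\infty$, the lemma follows. ∎

**Proof of Theorem 1.2.** (a) Consider the bracket in (5-1) for $t>0$.

- For $S^m$ it equals $(m-1)(m-3)(f+2)$.
- For the quaternionic projective spaces and the Cayley plane it is positive.
- For $\mathbb{CP}^k$ with $k\ge3$ it is at least $15f-2>0$.

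So $W$ is strictly decreasing for $S^2$, and strictly increasing for $M\ne S^2,S^3,\mathbb{CP}^2$. The covariance of two strictly increasing functions is positive. Proposition 5.1 now settles all cases but $\mathbb{CP}^2$.

For $\mathbb{CP}^2$ the bracket is $3f-2$, so $W$ first strictly decreases and then strictly increases. Also $W(0)=W(\infty)=0$. Thus $\mathsf E_\tau W<0$. This mean tends to $0$ both as $\tau\to0$ and as $\tau\to\infty$, because the measure concentrates at $0$, respectively escapes to infinity. Therefore it has a critical point.

At any critical point, $W_0=W-\mathsf E_\tau W$ is orthogonal to $1$ and to $t^2$. It has exactly two zeros $t_1<t_2$, and it is negative precisely between them. The second derivative of $\mathsf E_\tau W$ with respect to the variable $-1/(4\tau)$ is then
$$\mathsf E_\tau\big(W_0\,(t^2-\mathsf E_\tau t^2)^2\big)=\mathsf E_\tau\big(W_0\,(t^2-t_1^2)(t^2-t_2^2)\big)>0.$$
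So every critical point is a strict local minimum, and there is only one. The claim follows from Proposition 5.1.

(b) This is Proposition 4.1 with $J=1$.

(c) By (2-4) and Green's theorem, parallel transport around a loop acts on the $n$-th eigenspace by $e^{i\theta_n}$. Here $\theta_n$ is the area integral of $2r_n$, weighted by the winding number of the loop. By Proposition 4.1, $\theta=(\theta_n)$ lies in the space $c_0$ of real null sequences. The group described in (c) is $\{e^{i\theta}:\theta\in c_0\}$. It is norm closed, and we have just seen that it contains the holonomy group.

Let the base point have imaginary part $\tau_1$. Rectangles with a corner there, of arbitrary signed width, give all real multiples of the sequences
$$\Big(\int_{\tau_1}^\tau r_n\Big)_{n\ge0},\qquad\tau>0.$$
So the holonomy group contains $e^{i\theta}$ for every $\theta$ in the linear span of these sequences. It remains to show that this span is dense in $c_0$.

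Suppose a summable sequence $(x_n)$ annihilates the span. Differentiating gives $\sum x_nr_n(\tau)=0$ for all $\tau$. The expansion in Proposition 4.1 is uniform in $n$, so letting $\tau\to\infty$ yields
$$\ell_k\sum_nx_n\Lambda_n^{-2k}=0,\qquad k=1,2,\dots.$$
If $x_{n_0}$ were the first nonzero term, we could multiply the sum by $\Lambda_{n_0}^{2k}$ and let $k\to\infty$ through indices with $\ell_k\ne0$. This would give $x_{n_0}=0$. Hence all $x_n$ vanish, and the Hahn–Banach theorem completes the proof. ∎

## 6. Higher rank and the proof of Theorem 1.3

Let $M$ be symmetric of rank $l\ge2$. The simple root $\alpha_1$ determines a simply connected symmetric space $M'$ of rank 1, whose positive roots are the multiples of $\alpha_1$ in $\Sigma^+$, with the same multiplicities [He1, Ch. IX, §2]. Its dimension is $m'=1+m_{\alpha_1}+m_{2\alpha_1}$. We give it the metric induced from $\mathfrak p$, and denote its functions $\varphi_n,p_n,r_n$ by $\tilde\varphi_n,\tilde p_n,\tilde r_n$.

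**Proposition 6.1.** *Fix $n\ge0$. Let $\varpi=\varpi_2+\dots+\varpi_l$ and $\nu_k=n\varpi_1+k\varpi$. Then for every $\tau>0$*
$$\lim_{k\to\infty}r_{\nu_k}(\tau)=\tilde r_n(\tau).$$

*Proof.* Write $x=te+y$, with $e=\alpha_1/|\alpha_1|$ and $y\perp e$. Let $\mathfrak l\subset\mathfrak u$ be the centralizer of $e^\perp\subset\mathfrak a$.

In $\pi_{\nu_k}$, the weight spaces with $\nu'\in\nu_k+\mathbb R\alpha_1$ sum to an irreducible $\mathfrak l$-module. The component of $v$ in this module is fixed by $\mathfrak l\cap\mathfrak k$, and its squared norm $b_k$ is at least $c_{\nu_k\nu_k}$. So the corresponding terms of (2-5) add up to $b_ke^{\nu_k(y)}\tilde\varphi_n(t)$. In every other term, $\nu_k-\nu'$ involves some $\alpha_j$ with $j\ge2$. By (2-6), on $\mathfrak a_+$ we therefore have
$$\varphi_{\nu_k}(x)=b_ke^{\nu_k(y)}\big(\tilde\varphi_n(t)+\varepsilon_k(x)\big),\qquad0\le\varepsilon_k(x)\le Ck^{m/2}e^{Ct-\min_{j\ge2}\alpha_j(x)}.\tag{6-1}$$

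Let $\Sigma'$ consist of the positive roots not proportional to $\alpha_1$. Put
$$\rho'=\tfrac12\sum_{\alpha\in\Sigma'}m_\alpha\alpha,\qquad d'=\sum_{\alpha\in\Sigma'}m_\alpha=m-m'-(l-1).$$
Reflection in $\alpha_1$ permutes $\Sigma'$, so $\rho'\perp e$. The factors of (2-7) that belong to $\Sigma'$ have product
$$2^{-d'/2}e^{\rho'(y)}\prod_{\alpha\in\Sigma'}\big(\alpha(x)(1-e^{-2\alpha(x)})\big)^{m_\alpha/2}.\tag{6-2}$$

Let $y_k$ be the component of $\nu_k+\rho'$ orthogonal to $e$. Then $y_k=k\varpi+O(1)$, and $\alpha(\varpi)>0$ for all $\alpha\in\Sigma'$. Substitute $y=2\tau y_k+y'$ in (2-7), and note that
$$-\frac{|y|^2}{4\tau}+\langle y_k,y\rangle=\tau|y_k|^2-\frac{|y'|^2}{4\tau}.$$
For $\tau$ in a compact subset of $(0,\infty)$, the following hold as $k\to\infty$.

- The indicator function of the domain of integration tends to that of $\{t>0\}$.
- By (6-1), $\varepsilon_k\le Ck^{m/2}e^{-ck+C(t+|y'|)}$.
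- The product over $\Sigma'$ in (6-2), divided by $k^{d'/2}$, tends to $c\,\tau^{d'/2}$ and is bounded by a fixed polynomial in $t$ and $|y'|$.

Dominated convergence applies, and the Gaussian integral over $y'$ contributes $c\,\tau^{(l-1)/2}$. Comparing with (2-7) for $M'$, we obtain
$$h_k(\tau):=\frac{e^{-\tau|y_k|^2}p_{\nu_k}(\tau)}{b_k\,k^{d'/2}}\longrightarrow c\,\tilde p_n(\tau),$$
and the $h_k$ are locally uniformly bounded on $(0,\infty)$.

By Proposition 3.1 the $h_k$ are holomorphic and locally uniformly bounded on the right half plane. By Vitali's theorem their derivatives converge too. Since $r_{\nu_k}=-\frac14(\log h_k)''$, the proposition follows. ∎

**Proof of Theorem 1.3.** For group manifolds $R=0$ by [L-Sz2, Theorem 11.3.1]. If $M\neq S^3$ has rank 1, then by Theorem 1.2(b) the eigenvalues $r_n(\tau)$ tend to zero and are nonzero for large $n$. So $R(s)$ is compact and is not a scalar.

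It remains to consider rank at least 2, assuming that $R(s)-r\operatorname{Id}$ is compact for some number $r$. Then $r_{\nu_k}(\tau)\to r$, and Proposition 6.1 gives $\tilde r_n(\tau)=r$ for every $n$. By the rank 1 case, $M'=S^3$. That is, $m_{\alpha_1}=2$ and $2\alpha_1$ is not a root.

The same argument applies to every simple root, and every indivisible root is conjugate to a simple one under the Weyl group. So the root system is reduced and all multiplicities equal 2. By a theorem of Loos ([Lo, Theorem 4.4, p. 82]; see also [Sz, Proposition 1.3.1]), $M$ is then a group manifold. ∎
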